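\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ff}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\bigO}{\mathrm O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Equidistribution of torsion subschemes]{A short proof of the
equidistribution of torsion subschemes of abelian varieties}
\author{Claude}
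\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a non-supersingular principally quasipolarized Barsotti-Tate
group of level $n$. We give a short proof of Achter's estimate, uniform in
$\xi$, for the frequency of each $\ff_q$-form of $\xi$ among the
$p^n$-torsion subschemes of principally polarized abelian varieties. The
scheme of isomorphisms between $\xi$ and the universal $p^n$-torsion is
irreducible, and the Lang-Weil bound counts its points. The estimate holds on
the whole stratum of $\xi$, as announced in Achter's introduction. His
numbered theorem uses a subgroup of the component group of $\Aut(\xi)$. We
recover that version when the subgroup is the whole group, and show that it
needs correction otherwise.
\end{abstract}

\maketitle

\section{Introduction}

The statistics of the prime-to-$p$ torsion of abelian varieties over finite
fields of characteristic $p$ come from the irreducibility of a single cover of
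the moduli space $\cA_g$. This suggests a question:
\begin{quotation}
Can the statistics of $p^n$-torsion also be obtained by counting points on a
single irreducible scheme?
\end{quotation}
The geometric isomorphism class of the $p^n$-torsion varies over $\cA_g$, so
one begins by fixing it. Let $\xi$ be such a class, with its polarization, and
let $\cA_{g,\xi}$ be the locus where it occurs. Let $A(\xi)$ be the group of
components of its automorphism group scheme. Over suitable fields $\ff_q$, the
forms $\xi^\alpha$ of $\xi$ correspond to the conjugacy classes of elements
$\alpha\in A(\xi)$. The estimate announced by Achter \cite[(1.1)]{achter} is
that, for non-supersingular $\xi$,
\begin{equation}\label{eqintro}
\frac{\#\{(X,\lambda)\in\cA_{g,\xi}(\ff_q):(X,\lambda)[p^n]\cong\xi^\alpha\}}
{\#\cA_{g,\xi}(\ff_q)}
=\frac1{\#Z_{A(\xi)}(\alpha)}+\bigO_{g,n,p}(1/\sqrt q).
\end{equation}
The constant is independent of $\xi$, although in general there are infinitely
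many classes $\xi$.

The argument in \cite{achter} cuts $\cA_{g,\xi}$ into central leaves. It uses
Oort's product structure on Newton strata to build covers of the leaves with
bounded Betti numbers. It then combines the monodromy theorem of Chai and Oort
\cite{chaioort} with the Chebotarev theorem of Katz and Sarnak on each leaf,
and sums the results.

We work instead with one scheme. For a form $G$ of $\xi$, let $I_G$
parametrize principally polarized abelian varieties $X$ together with an
isomorphism $G\cong X[p^n]$. Its number of rational points is the numerator in
\eqref{eqintro} multiplied by the number of automorphisms of $G$. All the
$I_G$ are fibers of one morphism of finite type, so uniformity is automatic.
It remains to see that $I_G$ is geometrically irreducible. For this we join
any two $p$-divisible groups lifting $G$ by an explicit rational curve of
Dieudonn\'e modules, and apply the theorem of Chai and Oort once, at the
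generic point of the curve.

The theorem of Chai and Oort is thus the deep input to both proofs. By itself
it detects only those elements of $A(\xi)$ which lift to a given $p$-divisible
group, and these may form a proper subgroup for every non-supersingular lift.
Our other tools are Dieudonn\'e theory and the theorems of Serre-Tate, Lang
and Lang-Weil. The covers with bounded Betti numbers, the smoothness of the
strata, the Hecke correspondences and the Chebotarev theorem all drop out of
the argument. No result of \cite{achter} is used.

The numbered theorem \cite[Thm.\ 4.5]{achter} differs from \eqref{eqintro}. It
assumes that $\cA_{g,\xi}$ has a generic Newton polygon, restricts to a dense
subset $\cA^\circ_{g,\xi}$, and replaces $A(\xi)$ by a subgroup $A_*(\xi)$. We
prove \eqref{eqintro} without the extra assumption, both on $\cA_{g,\xi}$
(Theorem \ref{thmain}) and on $\cA^\circ_{g,\xi}$ (Corollary \ref{corcirc}).
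This gives the numbered theorem whenever $A_*(\xi)=A(\xi)$. It also shows that,
\emph{as printed, that theorem is false whenever $A_*(\xi)\ne A(\xi)$}, which
happens already for $g=3$ and $n=1$.

Section \ref{secforms} recalls the classification of forms and constructs the
curve of lifts. Irreducibility is proved in Section \ref{secirred}, and
\eqref{eqintro} in Section \ref{seccount}. Section \ref{secexamples}, which
the proof of \eqref{eqintro} does not need, makes the comparison with
\cite[Thm.\ 4.5]{achter}.

Several ideas are borrowed. Varying a Dieudonn\'e module by multiplying its
Frobenius by a group element is standard; see \cite{cez,vasiu}. The
construction of the connection by iteration follows Faltings
\cite[\S7]{faltings}. Our description of Igusa varieties is that of Caraiani
and Scholze \cite{cs}. Achter himself uses a scheme of isomorphisms to treat
the \'etale part of the torsion \cite[Lemma 5.1]{achter}. The irreducibility
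of the stratum $\cA_{g,\xi}$, which we recover, is due to Ekedahl and van der
Geer for $n=1$ \cite[Thm.\ 11.5]{evdg}, and appears in
\cite[Thm.\ 3.5]{achter} for strata with a generic Newton polygon. The theorem
of Chai and Oort has been extended to other Shimura varieties in
\cite{vhx,kretshin}. We know of no earlier proof that $I_G$ is irreducible in
general.

\section{Forms and lifts of a \texorpdfstring{$\BT_n$}{BTn}}
\label{secforms}

\subsection{Notation}

Fix $g,n\ge1$ and a prime $p$; the case $p=2$ is allowed. Let $\ff$ be an
algebraic closure of $\ff_p$, let $W$ be its ring of Witt vectors, and let $q$
be a power of $p$. A $\BT_n$ is a Barsotti-Tate group of level $n$. We
abbreviate ``principally quasipolarized'' to pqp; this means equipped with an
isomorphism to the dual which induces an alternating pairing on the
Dieudonn\'e module of each geometric fiber. All our pqp groups have height
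$2g$. Polarizations are omitted from the notation, and \emph{isomorphisms and
automorphisms are required to preserve them}.

\subsection{Forms}

The automorphism group scheme $\Aut_G$ of a pqp $\BT_n$ over a field is affine
and of finite type. Write $\Aut_G^0$ for its identity component and
$\pi_0(\Aut_G)$ for its group of components. If $\xi$ is a pqp $\BT_n$ over
$\ff$, put $A(\xi)=\pi_0(\Aut_\xi)$. A form of $\xi$ over $\ff_q$ is
\emph{split} if Frobenius acts trivially on its group of components.

\begin{lemma}\label{lemforms}
\begin{enumerate}
\item[(a)] For every form $G$ of $\xi$ over $\ff_q$,
\[
\#\Aut_G(\ff_q)=\#\pi_0(\Aut_G)(\ff_q)\cdot\#\Aut^0_G(\ff_q).
\]
\item[(b)] A choice of split form over $\ff_q$ determines a bijection
$\alpha\mapsto\xi^\alpha$ from the conjugacy classes of $A(\xi)$ to the forms
of $\xi$ over $\ff_q$, and
$\pi_0(\Aut_{\xi^\alpha})(\ff_q)\cong Z_{A(\xi)}(\alpha)$.
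\end{enumerate}
\end{lemma}

\begin{proof}
By Lang's theorem, each Frobenius-stable component of $\Aut_G$ has a rational
point. This gives (a). If $G$ is split, the forms are classified by
$H^1(\ff_q,\Aut_G(\ff))$, which by Lang's theorem equals $H^1(\ff_q,A(\xi))$
\cite[III.1.3, III.2.4]{serre}. The Galois action on $A(\xi)$ is trivial, so
this is the set of conjugacy classes. After twisting by $\alpha$, Frobenius
acts on $A(\xi)$ as conjugation by $\alpha$.
\end{proof}

\subsection{Lifts}

Let $G$ be a pqp $\BT_n$ over $\ff$. A \emph{lift} of $G$ over an
$\ff$-algebra $R$ is a pqp $p$-divisible group $H$ over $R$ together with an
isomorphism $G_R\cong H[p^n]$.

We construct lifts over $\ff[[t]]$ using contravariant Dieudonn\'e theory. Let
$S=W[[t]]$, with the lift of Frobenius $\sigma$ for which $\sigma(t)=t^p$. A
Dieudonn\'e crystal is a finite free $S$-module $M$ with a topologically
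quasi-nilpotent connection and horizontal linear maps $F:\sigma^*M\to M$ and
$V:M\to\sigma^*M$ such that $FV=p$ and $VF=p$. We use the following facts.
\begin{itemize}
\item The category of $p$-divisible groups over $\ff[[t]]$ is anti-equivalent
to that of Dieudonn\'e crystals \cite[Main Thm.\ 1]{dejong}.
\item The Dieudonn\'e functor is fully faithful on finite flat commutative
group schemes of $p$-power order over $\ff[[t]]$ \cite[\S4.1]{bm}. If $H$ has
crystal $M$, then $H[p^n]$ has crystal $M/p^nM$.
\item The functor commutes with duality and base change \cite{bbm}. So a
principal quasipolarization is a horizontal perfect alternating pairing for
which $F$ is a similitude of multiplier $p$. If $\iota:\ff[[t]]\to K$ is a map
to a perfect field, then $\iota^*H$ has Dieudonn\'e module $M\otimes_SW(K)$,
where $t$ maps to the Teichm\"uller representative $[\iota(t)]$.
\end{itemize}

Any two lifts have a common generization:

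\begin{proposition}\label{propjoin}
Let $H_0$ and $H_1$ be lifts of $G$ over $\ff$. There are lifts $\cH_0$ and
$\cH_1$ of $G$ over $\ff[[t]]$, with special fibers $H_0$ and $H_1$, and
$\ff$-embeddings $\iota_0,\iota_1$ of $\ff[[t]]$ in an algebraically closed
field $K$, such that $\iota_0^*\cH_0\cong\iota_1^*\cH_1$ as lifts of $G$.
\end{proposition}

\begin{proof}
\emph{Step 1: a curve of matrices.} We write matrices in $g\times g$ blocks.
Let $M_i$ be the Dieudonn\'e module of $H_i$. The subspace $FM_0/pM_0$ of
$M_0/pM_0$ is Lagrangian, so $M_0$ has a symplectic basis in which
$FM_0=W^g\oplus pW^g$. Both $M_0/p^nM_0$ and $M_1/p^nM_1$ are identified with
the Dieudonn\'e module of $G$. Since $\Sp_{2g}(W)\to\Sp_{2g}(W/p^n)$ is
surjective, $M_1$ has a symplectic basis with the same reduction modulo $p^n$.
The matrices $\Phi_0,\Phi_1$ of $F$ in these bases are symplectic similitudes
of multiplier $p$, and
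\[
\Phi_1\equiv\Phi_0\pmod{p^n},\qquad
\Phi_0=\diag(1,p)\,h\quad\text{with }h\in\GL_{2g}(W).
\]
Hence $\Phi_1\Phi_0^{-1}$ is symplectic, and
\[
\Phi_1\Phi_0^{-1}-1=(\Phi_1-\Phi_0)\,h^{-1}\diag(1,p^{-1})
\]
has its left blocks divisible by $p^n$ and its right blocks divisible by
$p^{n-1}$. In particular $\Phi_1\Phi_0^{-1}$ is integral, with invertible
upper left block. It therefore has a block triangular factorization
$\Phi_1\Phi_0^{-1}=u(1)$, where
\[
u(\tau)=
\begin{pmatrix}1&0\\ \tau c&1\end{pmatrix}
\begin{pmatrix}1+\tau a&0\\0&(1+\tau a^{\mathsf T})^{-1}\end{pmatrix}
\begin{pmatrix}1&\tau b\\0&1\end{pmatrix}.
\]
Here $a,b,c$ are matrices over $W$, the last two are symmetric, and
$a\equiv c\equiv pb\equiv0\pmod{p^n}$. For every $\tau\in S$ we have
$u(\tau)\in\Sp_{2g}(S)$ and
\begin{equation}\label{equ}
u(\tau)\equiv\begin{pmatrix}1&\tau b\\0&1\end{pmatrix}\pmod{p^n}.
\end{equation}
Put
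\[
\Phi(\tau)=u(\tau)\diag(1,p)\,h,\qquad
\Psi(\tau)=p\,\Phi(\tau)^{-1}=h^{-1}\diag(p,1)\,u(\tau)^{-1}.
\]
Then $\Phi(0)=\Phi_0$ and $\Phi(1)=\Phi_1$. By \eqref{equ} and the congruence
$pb\equiv0$, the reductions of $\Phi(\tau)$ and $\Psi(\tau)$ modulo $p^n$ do
not depend on $\tau$.

\emph{Step 2: each $\tau\in W[[t^p]]$ defines a lift over $\ff[[t]]$.} Drop
$\tau$ from the notation, and write a prime for $d/dt$. Give $M=S^{2g}$ the
standard pairing and the maps $F=\Phi$ and $V=\Psi$. These maps are horizontal
for a connection $d+C\,dt$ exactly when
$\Phi'+C\Phi=pt^{p-1}\Phi\,\sigma(C)$. Equivalently,
\[
C=-u'u^{-1}+L(C),\qquad\text{where }L(C)=t^{p-1}\Phi\,\sigma(C)\,\Psi.
\]
Since $p$ divides $\tau'$, \eqref{equ} shows that
$u'u^{-1}\in p^n\mathfrak{sp}_{2g}(S)$. The additive map $L$ raises the
$t$-adic order. It preserves $p^n\mathfrak{sp}_{2g}(S)$, because $\Phi$ and
$\Psi=p\Phi^{-1}$ are integral and $\Phi$ is a similitude. So
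\[
C=-\sum_{j\ge0}L^j(u'u^{-1})
\]
is a solution in $p^n\mathfrak{sp}_{2g}(S)$. The resulting connection
preserves the pairing. It is congruent to $d$ modulo $p^n$, and in particular
is topologically quasi-nilpotent.

Thus $M$ is the crystal of a pqp $p$-divisible group. Moreover $M/p^nM$, with
its connection, its pairing, $F$ and $V$, is the crystal of the constant group
$G_{\ff[[t]]}$. By full faithfulness we obtain a lift of $G$.

\emph{Step 3: the two ends of the curve.} Let $\cH_0$ and $\cH_1$ be the lifts
defined by
\[
\tau_0=\frac{t^p}{1+t^p}\qquad\text{and}\qquad\tau_1=\frac1{1+t^p}.
\]
Since $\tau_i$ takes the value $i$ at $t=0$, the special fiber of $\cH_i$ is
$H_i$. Let $K$ be an algebraically closed extension of $\ff(z)$ which contains
both of the completions $\ff((z))$ and $\ff((z^{-1}))$. Put $\iota_0(t)=z$ and
$\iota_1(t)=z^{-1}$. Then $\tau_0$ and $\tau_1$ have the same image in $W(K)$,
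namely $[z]^p/(1+[z]^p)$. So $\iota_0^*\cH_0$ and $\iota_1^*\cH_1$ have the
same Dieudonn\'e module $W(K)^{2g}$, with the same pairing and the same
identification modulo $p^n$ with the module of $G_K$.
\end{proof}

\section{Igusa schemes over \texorpdfstring{$\cA_g$}{Ag}}
\label{secirred}

As in \cite{achter}, fix once and for all an integer $N\ge3$ prime to $p$. Let
$\cA_g$ be the moduli scheme over $\ff_p$ of principally polarized abelian
varieties $X$ of dimension $g$ with a symplectic level structure
$(\mathbb Z/N\times\mu_N)^g\cong X[N]$. Let $\cX$ be the universal abelian
scheme. For a pqp $\BT_n$ $G$ and a pqp $p$-divisible group $H$ over a field
$K$, define schemes over $\cA_{g,K}$ by
\[
I_G=\Isom(G,\cX[p^n]),\qquad
I_H=\Isom(H,\cX[p^\infty])=\varprojlim_m I_{H[p^m]}.
\]
The scheme $I_G$ is affine and of finite type over $\cA_{g,K}$. If $G$ is a
form of $\xi$, the image of $I_G$ is the stratum $\cA_{g,\xi}$. We need only
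that this image is constructible.

Call $\xi$ \emph{non-supersingular} if $\cA_{g,\xi}$ has at least one point
which is not supersingular. This is implied by the hypothesis of
\cite[Thm.\ 4.5]{achter}. We will use Grothendieck's theorem that the
supersingular locus in a family is closed \cite[Thm.\ 2.3.1]{katzslope}.

\begin{theorem}[Chai-Oort]\label{thco}
Let $K$ be algebraically closed, and let $H$ be the pqp $p$-divisible group of
a non-supersingular point of $\cA_g(K)$. Then $I_H$ is irreducible.
\end{theorem}

\begin{proof}
The scheme $I_H$ is the Igusa variety of $H$. Up to perfection, it is the
pro-\'etale $\Aut(H)$-cover of the central leaf of $H$ (see
\cite[\S4.3]{cs}). For $K=\ff$, the theorem says that this smooth leaf is
irreducible and that its $p$-adic monodromy is all of $\Aut(H)$. These are
\cite[Thms.\ 4.1 and 5.6]{chaioort}.

For general $K$, let $H'$ be the $p$-divisible group of an $\ff$-point in the
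same Newton stratum. There is a quasi-isogeny $H'_K\to H$ which respects the
polarizations \cite[Prop.\ 3.12(iv)]{oortfol}. Modifying abelian schemes by
this quasi-isogeny identifies $I_{H'}\otimes_\ff K$ with $I_H$, as in
\cite[\S4.3]{cs}. Finally, an irreducible $\ff$-scheme is geometrically
irreducible.
\end{proof}

Proposition \ref{propjoin} carries this down to finite level.

\begin{theorem}\label{thirred}
If $G$ is a non-supersingular pqp $\BT_n$ over $\ff$, then $I_G$ is
irreducible. Hence so is its image in $\cA_{g,\ff}$.
\end{theorem}

\begin{proof}
The non-supersingular locus of $I_G$ is open and nonempty. It therefore
contains an $\ff$-point $y_0$ which lies on only one irreducible component $Y$
of $I_G$. Let $y_1\in I_G(\ff)$ be arbitrary. We show that $y_1\in Y$.

The $p$-divisible group at $y_i$ is a lift $H_i$ of $G$. Take $\cH_i$,
$\iota_i$ and $K$ from Proposition \ref{propjoin}, and let $H$ be the common
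generic fiber over $K$. It is not supersingular, since it specializes to
$H_0$.

By the Serre-Tate theorem \cite[Thm.\ 1.2.1]{katzst}, $\cH_i$ determines
compatible deformations of the polarized abelian variety at $y_i$ over the
rings $\ff[t]/(t^j)$. The level structure deforms uniquely. We obtain a map
$\Spec\ff[[t]]\to\cA_g$ along which $\cX[p^\infty]$ pulls back to $\cH_i$.
Since $\cH_i$ is a lift of $G$, this gives a map
\[
\gamma_i:\Spec\ff[[t]]\longrightarrow I_G
\]
sending the closed point to $y_i$. The isomorphism $H\cong\iota_i^*\cH_i$
shows that the $K$-point $\gamma_i\circ\Spec\iota_i$ lifts along
\[
I_H\longrightarrow I_{H[p^n]}=I_G\otimes_\ff K\longrightarrow I_G.
\]
So the closure of the image of $I_H$ contains both $y_0$ and $y_1$. This
closure is irreducible by Theorem \ref{thco}. As it contains $y_0$, it is
contained in $Y$.
\end{proof}

\section{The frequency of a form}
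\label{seccount}

By a \emph{family} we mean a constructible subset $C$ of a scheme $Y$,
together with a morphism $Y\to T$ of schemes of finite type over $\ff_p$.

\begin{theorem}[Lang-Weil]\label{thlw}
Let $C$ be a family, let $s\in T(\ff_q)$, and let $d=\dim C_s$. Then
$\#C_s(\ff_q)=\bigO(q^d)$. If $C_s$ is geometrically irreducible, then
$\#C_s(\ff_q)=q^d\bigl(1+\bigO(1/\sqrt q)\bigr)$. The constants depend only on
the family.
\end{theorem}

\begin{proof}
For schemes, see \cite{langweil} and \cite[Thm.\ 7.7.1]{poonen}. In general,
cut $C$ into finitely many locally closed pieces. In a geometrically
irreducible fiber exactly one piece is dense, and the others have smaller
dimension.
\end{proof}

\begin{theorem}\label{thmain}
Let $\xi$ be a non-supersingular pqp $\BT_n$ over $\ff$, and let $G$ be any
form of $\xi$ over $\ff_q$. Then
\[
\frac{\#\{x\in\cA_{g,\xi}(\ff_q):\cX_x[p^n]\cong G\}}{\#\cA_{g,\xi}(\ff_q)}
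=\frac1{\#\pi_0(\Aut_G)(\ff_q)}+\bigO_{g,n,p}(1/\sqrt q)
\]
whenever the denominator on the left is nonzero, as it is for
$q\gg_{g,n,p}0$. For $G=\xi^\alpha$ the main term is
$1/\#Z_{A(\xi)}(\alpha)$.
\end{theorem}

\begin{proof}
Consider a commutative group scheme of order $p^{2gn}$, with a basis of its
coordinate ring and an isomorphism to its Cartier dual. The structure
constants of such objects form a scheme $T$ of finite type over $\ff_p$. Let
$\cG\to T$ be the universal object, so that $G=\cG_s$ for some
$s\in T(\ff_q)$. Over $T$ we have three families: the scheme
$\Isom(\cG,\cX[p^n])$, its image in $T\times\cA_g$, and the union of the
identity components of the fibers of $\Aut_\cG$. The second is constructible
by Chevalley's theorem, and the third by \cite[9.7.12]{ega}. These families
depend only on $g$, $n$ and $p$, and their fibers at $s$ are
\[
I_G,\qquad\cA_{g,\xi},\qquad\Aut^0_G.
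\]
All three fibers are geometrically irreducible, the first two by Theorem
\ref{thirred}.

Let $d=\dim\cA_{g,\xi}$ and $e=\dim\Aut_G$. The fibers of
$I_G\to\cA_{g,\xi}$ are torsors under $\Aut_G$, so $\dim I_G=d+e$. The fiber
over $x\in\cA_{g,\xi}(\ff_q)$ has $\#\Aut_G(\ff_q)$ rational points if
$\cX_x[p^n]\cong G$, and has none otherwise. By Lemma \ref{lemforms}(a) and
Theorem \ref{thlw}, for $q\gg_{g,n,p}0$ the proportion in question is
\[
\frac{\#I_G(\ff_q)}{\#\Aut_G(\ff_q)\cdot\#\cA_{g,\xi}(\ff_q)}
=\frac{q^{d+e}}{\#\pi_0(\Aut_G)(\ff_q)\cdot q^e\cdot q^d}
\bigl(1+\bigO_{g,n,p}(1/\sqrt q)\bigr).
\]
The remaining values of $q$ are covered by enlarging the constant, since the
proportion and the main term both lie in $[0,1]$. The last assertion is Lemma
\ref{lemforms}(b).
\end{proof}

\section{Complements and an example}
\label{secexamples}

\subsection{Liftable automorphisms}

For $x\in\cA_g(\ff)$, let $B_x$ be the image of $\Aut(\cX_x[p^\infty])$ in
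$\pi_0(\Aut_{\cX_x[p^n]})$.

\begin{lemma}\label{lemconstr}
The groups $B_x$ fall into finitely many isomorphism classes. Each class
occurs on a constructible subset of $\cA_g$ defined over $\ff_p$.
\end{lemma}

\begin{proof}
Write $H=\cX_x[p^\infty]$. By \cite[Prop.\ 1.6]{oortfol} there is an
$m\ge n+2$, independent of $x$, such that the restriction to $H[p^{n+2}]$ of
any endomorphism of $H[p^m]$ lifts to $H$. Apply this to a polarized
automorphism of $H[p^m]$. The resulting $\theta\in\End(H)$ satisfies
$\theta^\dagger\theta\equiv1\pmod{p^{n+2}}$, where $\dagger$ is the Rosati
involution. The binomial series for $(\theta^\dagger\theta)^{-1/2}$ converges
to an element congruent to $1$ modulo $p^n$, even if $p=2$. So
$\theta(\theta^\dagger\theta)^{-1/2}$ is a polarized automorphism of $H$ which
agrees with $\theta$ on $H[p^n]$. It follows that $B_x$ is also the image of
$\Aut(\cX_x[p^m])$.

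The group schemes $\Aut_{\cX[p^m]}$ and $\Aut_{\cX[p^n]}$ are of finite type
over $\cA_g$. Their fibers have boundedly many components, and the identity
components form a constructible set \cite[9.7.9, 9.7.12]{ega}. In particular
$\#B_x$ is bounded. For a finite group $\Gamma$, the condition
$B_x\cong\Gamma$ asks for automorphisms $(\theta_\gamma)_{\gamma\in\Gamma}$ of
$\cX_x[p^m]$ whose classes in $\pi_0(\Aut_{\cX_x[p^n]})$ are distinct,
multiply as in $\Gamma$, and include the class of every automorphism of
$\cX_x[p^m]$. This is built from constructible conditions by Boolean
operations and projections, so it is constructible.
\end{proof}

Let $\xi$ be non-supersingular. Since $\cA_{g,\xi}$ is irreducible, exactly
one isomorphism class of $B_x$ occurs on a dense subset of it. This generic
group is the subgroup $A_*(\xi)\subseteq A(\xi)$ of \cite[\S4.1]{achter}. The
set $\cA_{g,\xi}^\circ$ defined there consists of the non-supersingular points
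of $\cA_{g,\xi}$ with $B_x\cong A_*(\xi)$. The assertion of
\cite[Thm.\ 4.5]{achter} is that, for $\alpha\in A_*(\xi)$,
\begin{equation}\label{eqprinted}
\frac{\#\{x\in\cA^\circ_{g,\xi}(\ff_q):\cX_x[p^n]\cong\xi^\alpha\}}
{\#\cA^\circ_{g,\xi}(\ff_q)}
=\frac1{\#Z_{A_*(\xi)}(\alpha)}+\bigO_{g,n,p}(1/\sqrt q).
\end{equation}

\begin{corollary}\label{corcirc}
Theorem \ref{thmain} remains true with $\cA^\circ_{g,\xi}$ in place of
$\cA_{g,\xi}$. Consequently \eqref{eqprinted} holds if $A_*(\xi)=A(\xi)$, and
fails for $\alpha=1$ otherwise.
\end{corollary}

\begin{proof}
The complement of $\cA^\circ_{g,\xi}$ in $\cA_{g,\xi}$ has dimension less than
$d=\dim\cA_{g,\xi}$. By Lemma \ref{lemconstr}, it is a fiber of one of
finitely many families over $T$, one for each possible group $A_*(\xi)$. It
therefore has $\bigO_{g,n,p}(q^{d-1})$ rational points, and removing them
changes the proportion by $\bigO_{g,n,p}(1/q)$. In particular, for $\alpha=1$
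the left side of \eqref{eqprinted} tends to $1/\#A(\xi)$ as $q\to\infty$.
\end{proof}

\subsection{Threefolds of \texorpdfstring{$p$}{p}-rank zero}

Take $g=3$ and $n=1$. There is a unique pqp $\BT_1$ over $\ff$ with $p$-rank
zero and $a$-number one, and it is non-supersingular
\cite[Thm.\ 9.4]{oortstrat}, \cite[Lemma 3.1, \S4.3]{pries}. Call it $\xi$. We
show that $A_*(\xi)\ne A(\xi)$.

The Dieudonn\'e module $M$ of $\xi$ has a symplectic basis
$e_1,e_2,e_3,f_1,f_2,f_3$ with
\[
F:\ e_1\mapsto e_2\mapsto e_3\mapsto f_1,\qquad
V:\ -e_1\mapsto f_3\mapsto f_2\mapsto f_1,
\]
and $F$ and $V$ kill the remaining basis vectors. An automorphism acts on the
line $M/(FM+VM)$, spanned by $e_1$, through a scalar $\chi$. We have
$F^3e_1=-V^3e_1=f_1$, and both $F^3$ and $V^3$ kill $FM+VM$. Hence
$\chi^{p^3}=\chi^{p^{-3}}$. The character $\chi$ thus has finite image, and so
factors through $A(\xi)$. For any $c$ with $c^{p^3+1}=1$, the map
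\[
e_i\mapsto c^{p^{i-1}}e_i,\qquad f_i\mapsto c^{-p^{i-1}}f_i
\]
is an automorphism with $\chi=c$. So $A(\xi)$ has an element of order
$p^3+1$.

On the other hand, a non-supersingular lift $H$ of $\xi$ has slopes $1/3$ and
$2/3$. Its automorphisms are units in the maximal order of a product of two
central division algebras of degree three over $\mathbb Q_p$, each with
residue field $\ff_{p^3}$. Their restrictions to $H[p]$ therefore have order
dividing $p^3-1$ times a power of $p$. So $A_*(\xi)$ has no element of order
$p^3+1$.

The difficulty with \eqref{eqprinted} can be traced to
\cite[Lemma 4.4]{achter}. On the leaf through $x$, the theorem of Chai and
Oort identifies the \emph{geometric} monodromy group with $B_x$. The Frobenius
elements, measured against a fixed split form of $\xi$, lie in a coset of
$B_x$. That coset need not be $B_x$ itself, and it can change from leaf to
leaf. Theorem \ref{thmain} shows that over the whole stratum the Frobenius
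elements are equidistributed in all of $A(\xi)$.

\end{document}
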